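\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}
\setlist{itemsep=1pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{exa-nono}{Example}
\newtheorem*{rem-nono}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kb}{\Bbbk}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GLN}{{\mathrm{GL}(N)}}
\newcommand{\KhR}{\mathrm{KhR}}
\newcommand{\sk}{\mathcal{S}}
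\newcommand{\skeine}{\mathcal{S}_{0,\mathrm{fr}}^{\GLN}}
\newcommand{\Hopf}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ev}{\mathrm{ev}}

\title{A non-vanishing criterion and monotone genus bounds\\ for surfaces in smooth $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a smooth surface in an oriented $4$-manifold to define a non-torsion class in the $\GLN$-equivariant skein lasagna module. This removes the hypothesis of homological diversity from a theorem of Morrison, Walker and Wedrich. We also extract genus bounds $\gamma_2\leq\gamma_3\leq\cdots$ from these modules. Each $\gamma_N$ is at least as strong as both the $\gl_N$ bound of Morrison--Walker--Wedrich and the bound of Ren--Willis, and the gain can be arbitrarily large. The proofs rest on an integral localization formula and a comparison of consecutive ranks. Finally, we exhibit a sphere whose class is torsion but not zero.
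\end{abstract}

\section{Introduction}

In this article, we determine exactly which smooth surfaces in a $4$-manifold are detected, modulo torsion, by equivariant skein lasagna modules. We then use these modules to obtain a sequence of genus bounds that is monotone in the rank.

Let $W$ be a $4$-manifold, $L\subset\partial W$ a link, and $N\geq 2$. Building on \cite{MWW22}, Morrison, Walker and Wedrich \cite{MWW24} define the skein lasagna module $\skeine(W;L)$, a module over $R=H^*(B\GLN)$ graded by $H_2(W,L)\times\Z_q\times\Z_t$. An embedded oriented surface $S\subset W$ with boundary $L$ and homology class $\alpha=[S]$ gives an element $\cl{S}$ of tridegree
\begin{equation}\label{eq:degree}
\big(\alpha,\ (1-N)\chi(S)-N\,\alpha\cdot\alpha,\ \alpha\cdot\alpha\big).
\end{equation}
Their main result \cite[Theorem A]{MWW24} says that $\cl S$ is not $R$-torsion if $S$ is \emph{homologically diverse}, meaning that no nonempty union of closed components is nullhomologous. For such surfaces they deduce
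\begin{equation}\label{eq:MWW}
\chi(S)\leq\frac{-N\,\alpha\cdot\alpha-q^N_{\min}(\alpha)}{N-1},
\end{equation}
where $q^N_{\min}(\alpha)$ is the infimum of the $q$-degrees of non-torsion classes of homology class $\alpha$ and $t$-degree $\alpha\cdot\alpha$ \cite[Corollary B]{MWW24}.

Our first result applies to all surfaces. We call a closed connected surface \emph{spherical} if it has genus $0$, or if $N=2$ and it has even genus. We call it \emph{toroidal} if it has genus $1$, or if $N=2$ and it has odd genus.

\begin{theoremA}
Let $S\subset W$ be any smoothly embedded oriented surface with $\partial S=L$, and let $T$ be the torsion subgroup of $H_2(W)$. Then $\cl S\in\skeine(W;L)$ is non-torsion \emph{if and only if} there are characters $\xi_1,\dots,\xi_N\colon T\to\C^\times$ such that, for every closed component $Z$ of $S$ with $[Z]\in T$, the numbers $\xi_1([Z]),\dots,\xi_N([Z])$
\begin{itemize}
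\item are not all equal if $Z$ is spherical, and
\item have nonzero sum if $Z$ is toroidal.
\end{itemize}
\end{theoremA}

The characters disappear from the criterion when $T$ is small, for instance when $W$ is simply connected, so that $T=0$.

\begin{corollaryB}\leavevmode
\begin{enumerate}
\item Suppose that $T$ is generated by fewer than $N/2$ elements. Then $\cl S$ is torsion if and only if $S$ has a nullhomologous spherical component.
\item Suppose that $T=0$ and $N\geq3$. Two surfaces without nullhomologous components have the same class modulo torsion if and only if there is a bijection between their components that preserves genera and classes in $H_2(W,L)$.
\item For any $W$, the bound \eqref{eq:MWW} holds whenever no component of $S$ is a nullhomologous sphere.
\end{enumerate}
\end{corollaryB}

\begin{exa-nono}
For general $T$, the criterion includes the problem of coloring a graph (Example~\ref{ex:graph}). Moreover, no criterion in terms of genera and homology classes can decide whether $\cl S$ itself is zero. Indeed, $(\R P^3\setminus \mathrm{int}\,B^3)\times[0,1]$ contains a nullhomologous sphere whose class is nonzero for every $N$ (Proposition~\ref{prop:RP3}), while an unknotted sphere has class zero.
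\end{exa-nono}

Theorem A also reveals a weakness of \eqref{eq:MWW}. If a representative of $\alpha$ misses a homologically essential sphere of square zero, then $q^N_{\min}(\alpha)=-\infty$ for every $N$ (Lemma~\ref{lem:vacuous}). For $N=2$, Ren and Willis \cite{RW24} have a bound that does not suffer from this. It uses the filtration degree $s(W,L,\alpha)$ of a canonical class in the Lee skein lasagna module. In Definition~\ref{def:gamma} we introduce invariants $\gamma_N(W,L,\alpha)\in\Z\cup\{-\infty\}$, read off from $\skeine(W;L)/\text{torsion}$, that improve on both bounds.

\begin{theoremC}
Let $S\subset W$ be a connected surface with $\partial S=L$ and $\alpha=[S]\neq0$ in $H_2(W,L)$. Write $\gamma_N=\gamma_N(W,L,\alpha)$, and let $|L|$ be the number of components of $L$. Then
\[
\frac{s(W,L,\alpha)+\alpha\cdot\alpha-|L|}{2}\ \leq\ \gamma_2\ \leq\ \gamma_3\ \leq\ \gamma_4\ \leq\ \cdots\ \leq\ g(S).
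\]
Furthermore, $\gamma_N$ is at least the lower bound for $g(S)$ given by \eqref{eq:MWW} in rank $N$.
\end{theoremC}

The leftmost term is the bound of Ren and Willis. Whenever it is sharp, every $\gamma_N$ therefore equals the minimal genus. On the other hand, Example~\ref{ex:strict} gives knots in $\partial(S^2\times D^2)$ for which that term is $0$ and \eqref{eq:MWW} is vacuous for all $N$, while $\gamma_3$ is arbitrarily large. The monotonicity is a feature of the equivariant theory: the usual $\mathfrak{sl}_N$ concordance invariants do not have it \cite{Lew14}. Theorem~\ref{thm:admissible} contains a version for disconnected surfaces.

\begin{rem-nono}
The evaluation of closed surfaces in the $4$-ball for $N=2$ goes back to Rasmussen \cite{Ras05} and Tanaka \cite{Tan06}. Ren and Willis \cite{RW24} determine the Lee skein lasagna module and the behavior of its canonical generators under gluing. Sullivan \cite{Sul25} proves non-vanishing for homologically diverse surfaces in Bar-Natan skein lasagna modules. For knots in $S^3$, genus bounds from equivariant $\mathfrak{sl}_N$ homology were studied by Lewark and Lobb \cite{LL19}.
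\end{rem-nono}

We now outline the proofs, which have three steps.
\begin{enumerate}
\item We compute the skein module after inverting the discriminant, and find an explicit formula for the class of any lasagna filling (Section~\ref{sec:loc}).
\item For a surface, this formula is a product in a group ring. Theorem A comes from deciding when the product vanishes (Section~\ref{sec:nonvanishing}).
\item We move one of $N+1$ equivariant parameters away from the others and keep the remaining $N$ as formal variables. This relates the modules of ranks $N+1$ and $N$ (Section~\ref{sec:rank}), and Theorem C follows by taking terms of lowest order (Section~\ref{sec:genus}).
\end{enumerate}

Here is the outcome of the first step. Put
\[
R=\Z[e_1,\dots,e_N]\subset K=\Z[r_1,\dots,r_N][\Delta^{-1}],\qquad d_i=\prod_{j\neq i}(r_i-r_j),\qquad \Delta=\prod_i d_i ,
\]
where the $e_i$ are the elementary symmetric polynomials in the $r_i$, and $\deg r_i=2$. Let $G=H_2(W,L)$. In the group ring $K[G^N]$, write $x_i^\beta$ for the class $\beta$ placed in the $i$-th factor, and put $x^{\vec\alpha}=\prod_i x_i^{\alpha_i}$. Let $\Lambda_N\subset G^N$ consist of the tuples $\vec\alpha$ with $\partial\alpha_i=[L_i]$ for some partition of $L$ into possibly empty sublinks $L_1,\dots,L_N$.

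\begin{theoremD}
There is an isomorphism
$\Phi\colon K\otimes_R\skeine(W;L)\to\bigoplus_{\vec\alpha\in\Lambda_N}K\,x^{\vec\alpha}\subset K[G^N]$
under which
\begin{equation}\label{eq:product}
\Phi\cl S=\prod_{Z\in\pi_0(S)}\ \sum_{i=1}^N d_i^{\,g(Z)-1}x_i^{[Z]} .
\end{equation}
An element of $\skeine(W;L)$ is torsion exactly when $\Phi$ kills it, and it is then annihilated by a power of $\Delta$.
\end{theoremD}

\begin{rem-nono}
When the $r_i$ are distinct complex numbers, the corresponding description of the module is in \cite[Section 3]{MWW24}. Theorem D is an integral version with explicit coefficients. We take from that paper the idea of labeling intersection points by Hopf link classes. Step 3 is an equivariant relative of the decomposition theorem of Rose and Wedrich \cite{RW16}. Twisting the foam evaluation by power series raised to Euler characteristics appears in work of Khovanov and Kitchloo \cite{KK20}.
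\end{rem-nono}

\smallskip
\noindent\textbf{Conventions.} We take $4$-manifolds to be smooth, compact, connected and oriented, and links to be framed and oriented. Surfaces are smooth, oriented and properly embedded. Self-intersections are computed with the framing of the boundary. We use the gradings of \cite{MWW24} and write $[N]=\{1,\dots,N\}$.

\section{Equivariant and localized skein modules}

\subsection{Skein modules and local relations}

Let $P(X)=\prod_i(X-r_i)$ and $A=R[X]/(P)$. Let $\kb$ be either $R$ or a commutative $\Z[r_1,\dots,r_N]$-algebra, and put $A_\kb=\kb\otimes_RA$. We write $\KhR_\kb(J)$ for the homology of the equivariant complex of a link $J$ with scalars extended to $\kb$. This complex is built from Robert--Wagner foams \cite{RoW20}. The theory is functorial \cite{ETW18} and defines skein modules $\sk_\kb(W;L)$ \cite[Theorems 2.1 and 2.2]{MWW24}, with $\sk_R=\skeine$.

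These modules are generated by \emph{lasagna fillings}. A filling consists of disjoint input balls in the interior of $W$, a framed surface $\Sigma$ in their complement with boundary $L$ and input links $J_k$, and labels $v_k\in\KhR_\kb(J_k)$. The relations are multilinearity, isotopy, and the replacement of a filling of a ball by its evaluation. We use the following facts from \cite[Section 5]{MWW22} and \cite[Section 2]{MWW24}.
\begin{itemize}
\item Evaluation identifies $\sk_\kb(B^4;J)$ with $\KhR_\kb(J)$. Fillings of $S^3\times[0,1]$ act on these modules by gluing.
\item The surface need not be framed. One inserts framing-changing input balls, labeled by the images of a disk under Reidemeister I maps, and the result does not depend on the choices.
\item A component may be decorated by an element of $A_\kb$, the homology of the unknot. Decorations multiply and move freely along components.
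\item An unknotted split sphere decorated by $a$ evaluates to $\varepsilon(a)$, where $\varepsilon(X^k)=\delta_{k,N-1}$ for $k<N$.\footnote{With the opposite sign convention for $\varepsilon$, replace $d_i$ by $-d_i$ in all evaluations. This affects none of the arguments.} A neck may be cut by inserting dual bases for the perfect pairing $\varepsilon(ab)$.
\end{itemize}
If $\kb$ is a $K$-algebra, then $A_\kb\cong\kb^N$ by evaluation at the $r_i$. We denote the corresponding idempotents by $p_1,\dots,p_N$, and say that a component decorated by $p_i$ has \emph{color} $i$. We have $\varepsilon(p_i)=d_i^{-1}$. Thus, in color $i$,
\begin{equation}\label{eq:local}
\text{an unknotted split sphere contributes a factor }d_i^{-1},\qquad\text{a tube contributes a factor }d_i .
\end{equation}

\subsection{Hopf link classes}

Let $\Hopf_\pm$ be the two Hopf links, with ordered components. Their homologies are modules over $A\otimes A$, generated as an $R$-algebra by dots $X_1,X_2$ on the two components. With $Q=(P(X_1)-P(X_2))/(X_1-X_2)$, we have, up to grading shifts,
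\begin{equation}\label{eq:hopf}
\KhR_R(\Hopf_\pm)\cong (A\otimes A)/(X_1-X_2)\ \oplus\ (A\otimes A)/(Q).
\end{equation}
This is the usual two-strand computation; compare \cite{Wan22}. The complex simplifies to three terms: $A\otimes A$ and two copies of the state space $(A\otimes A)/(Q)$ of the theta web. The map between the two copies is zero. The other map is the quotient map or multiplication by $X_1-X_2$, depending on the sign of the link. Both summands in \eqref{eq:hopf} are free over $R$, so the formula survives any change of coefficients. Fix homogeneous generators $\eta_\pm$ of the second summands.

Consider a transverse intersection point of an ordered pair of oriented surfaces. The germs of charts that identify it with the standard oriented model of the same sign form a connected space. We may therefore replace the point, unambiguously, by an input ball with a label in the homology of $\Hopf_\pm$.

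A finger move is modeled on the disks $\{y=z=0\}$ and $\{x=0,\ z=t^2-\delta\}$ as $\delta$ passes from negative to positive values. The reflections in $x$, $y$ and $t$ realize all choices of orientations of the two disks and of the ambient ball, so there is only one oriented model. Label its two intersection points by $\eta_+$ and $\eta_-$. The resulting filling of the ball evaluates to a homogeneous element $\lambda\in A\otimes A$ of the homology of the two-component unlink.

\begin{lemma}\label{lem:finger}
Let $p\in A_\kb\otimes A_\kb$ be an idempotent such that $X_1-X_2$ is invertible in the ring $E=p(A_\kb\otimes A_\kb)$. Then $p\lambda$ is invertible in $E$. With the labels
\[
h^+_p=p\,\eta_+,\qquad h^-_p=(p\lambda)^{-1}\eta_-
\]
at the new intersection points, a finger move between two sheets decorated by $p$ does not change the skein class.
\end{lemma}

\begin{proof}
Since $(X_1-X_2)Q=0$, we have $pQ=0$. By \eqref{eq:hopf}, the module $p\,\KhR_\kb(\Hopf_\pm)$ is free of rank one over $E$, generated by $p\eta_\pm$.

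Capping off the finger move with two standard disks produces the suspension of the Hopf link in $S^4$. Hence the pairing between the homologies of $\Hopf_+$ and $\Hopf_-$ defined by this suspension satisfies
\[
(a\eta_+,b\eta_-)\longmapsto(\varepsilon\otimes\varepsilon)(ab\lambda).
\]
This pairing is perfect. Indeed, it is induced by the cylinder over the Hopf link, bent into a cobordism $\Hopf_+\sqcup\Hopf_-\to\emptyset$. Bending the other way gives a copairing, and the zigzag identities hold by isotopy. Here the K\"unneth maps are isomorphisms because the homologies are free. Decorations slide along the cylinder, so the pairing remains perfect on the images of $p$.

The form $(\varepsilon\otimes\varepsilon)(ab)$ on $E$ is also perfect, so $p\lambda$ is a unit. With the labels $h_p^\pm$, the finger move evaluates to $p$, which is the class of two disjoint disks decorated by $p$.
\end{proof}

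If $p'$ is an idempotent with $p'p=p'$, then $p'h_p^\pm=h_{p'}^\pm$.

\subsection{Skeins from colored surfaces}\label{sec:loc}

In this subsection $\kb$ is any $K$-algebra.

\begin{construction}
A \emph{colored surface} in $(W,L)$ is a tuple $F=(F_1,\dots,F_N)$ of embedded surfaces whose boundaries $L_i$ partition $L$, and which meet pairwise transversely without triple points. Give all components of $F_i$ the color $i$. For $i<j$, label each point of $F_i\cap F_j$ by $h^\pm_{p_i\otimes p_j}$, according to its sign. This defines a class $\cl F\in\sk_\kb(W;L)$, which we normalize as
\[
x(F)=\prod_i d_i^{(\chi(F_i)+|L_i|)/2}\,\cl F .
\]
\end{construction}

The exponents are integers. By transversality, every element of $\Lambda_N$ has the form $([F_1],\dots,[F_N])$ for some colored surface $F$.

\begin{lemma}\label{lem:homology}
The class $x(F)$ depends only on $([F_1],\dots,[F_N])\in\Lambda_N$.
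\end{lemma}

\begin{proof}
By general position it suffices to replace one $F_i$ by a surface $F_i'$ in the same class. The closed surface formed by $F_i\times\{0\}$, $L_i\times[0,1]$ and $F_i'\times\{1\}$ is nullhomologous in $W\times[0,1]$. It therefore bounds an embedded oriented $3$-manifold, namely the zero set of a generic section of a suitable complex line bundle. Make the projection to $[0,1]$ a Morse function on this $3$-manifold. Its level sets relate $F_i$ to $F_i'$ by isotopies rel boundary, births and deaths of small unknotted spheres, and additions and removals of small tubes.

We can arrange that the births, deaths and tubes occur in balls that miss the other $F_j$. They then preserve $x(F)$, by \eqref{eq:local} and the normalization. A generic isotopy of $F_i$ avoids the finitely many intersection points among the other $F_j$. It changes their union with $F_i$ by ambient isotopies, finger moves and inverse finger moves. These preserve $x(F)$ by Lemma~\ref{lem:finger}.
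\end{proof}

We denote this class by $x(\vec\alpha)$. For a link $J\subset S^3=\partial B^4$, an element of $\Lambda_N$ is the same as a coloring $c\colon\pi_0(J)\to[N]$. We then write $x_{J,c}\in\KhR_\kb(J)$ for the class.

\begin{lemma}\label{lem:basis}
The classes $x_{J,c}$ form a basis of $\KhR_\kb(J)$.
\end{lemma}

\begin{proof}
The idempotents split $\KhR_\kb(J)$ into summands $\KhR_\kb(J,c)$. Choose a colored surface in $B^4$ with boundary $(J,c)$, and view it as a cobordism from $\emptyset$ to $J$ in $S^3\times[0,1]$. It and its reflection induce maps $\kb\to\KhR_\kb(J,c)\to\kb$. Since $H_2(S^3\times[0,1])=0$, Lemma~\ref{lem:homology} shows that both composites are units times the maps of the colored identity cobordisms. So the first map is an isomorphism.
\end{proof}

Now consider any filling of $(W,L)$, with surface $\Sigma$ and labels $v_k=\sum_c a_k(c)\,x_{J_k,c}$. A component $\sigma$ of $\Sigma$ has a class $[\sigma]\in G$, obtained by capping it off in the input balls. Suppose that $\sigma$ has $b_{\mathrm{in}}$ boundary circles on input balls and $b_{\mathrm{out}}$ on $\partial W$, and put $n(\sigma)=(b_{\mathrm{in}}-b_{\mathrm{out}}-\chi(\sigma))/2\in\Z$. We associate to the filling the element
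\begin{equation}\label{eq:filling}
\sum_{c\colon\pi_0(\Sigma)\to[N]}\ \prod_k a_k(c|_{J_k})\prod_{\sigma\in\pi_0(\Sigma)}d_{c(\sigma)}^{\,n(\sigma)}\,x_{c(\sigma)}^{[\sigma]}\ \in\ \kb[G^N].
\end{equation}
A decoration $a$ on $\sigma$ multiplies the summand for $c$ by $a(r_{c(\sigma)})$.

\begin{proposition}\label{prop:loc}
Formula \eqref{eq:filling} defines an isomorphism $\Phi$ from $\sk_\kb(W;L)$ onto the span of $\Lambda_N$, with inverse $x^{\vec\alpha}\mapsto x(\vec\alpha)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be the linear map $x^{\vec\alpha}\mapsto x(\vec\alpha)$. Expand a filling as the sum over the colorings $c$ of $\Sigma$. In each summand, replace the input balls by colored surfaces that represent the $x_{J_k,c}$. The result is a colored surface in $W$. Euler characteristics add under this gluing, so the normalizations leave the factor $\prod_\sigma d_{c(\sigma)}^{n(\sigma)}$. Thus $\Psi$ sends \eqref{eq:filling} to the class of the filling. In particular, by Lemma~\ref{lem:basis}, formula \eqref{eq:filling} gives the coordinates of the evaluation of any filling of $B^4$.

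The expression \eqref{eq:filling} is multilinear and invariant under isotopy. Suppose that a filling of a ball is substituted for its evaluation. A coloring of the new surface is a pair of colorings of the two pieces that agree along the gluing link. For each color, both $\sum n(\sigma)$ and $\sum[\sigma]$ are additive. By the preceding paragraph, applied to the ball, \eqref{eq:filling} is unchanged. Hence $\Phi$ is well-defined and $\Psi\Phi=\mathrm{id}$.

Finally, evaluate $\Phi$ on $\cl F$ for a colored surface $F$. Only the given coloring contributes. Each input ball, whether it carries a decoration, a framing change or a Hopf link, removes disks from the $F_i$ and is labeled by the class of those disks. Each disk removed from $F_i$ raises $n$ by one and contributes $d_i^{-1}$ to the coordinate of the label. These effects cancel, and we obtain
\[
\Phi\cl F=\prod_id_i^{-(\chi(F_i)+|L_i|)/2}x_i^{[F_i]}.
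\]
This says that $\Phi\Psi=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The ring $K$ is free over $R[\Delta^{-1}]$, and hence flat over $R$. So $\KhR_K=K\otimes_R\KhR_R$ and $\sk_K=K\otimes_R\sk_R$, and Proposition~\ref{prop:loc} gives $\Phi$. For a component $Z$ of a surface without input balls we have $n(Z)=g(Z)-1$, which proves \eqref{eq:product}. The module $\sk_R[\Delta^{-1}]$ embeds in the free $K$-module $\sk_K$, which proves the last assertion.
\end{proof}

The map $\Phi$ commutes with changes of coefficients and with inclusions of $4$-manifolds that preserve the boundary link. The classes $x(\vec\alpha)\in\sk_K(W;L)$ are homogeneous, and we give $x^{\vec\alpha}$ the same degree. If $\alpha_i\cdot\alpha_j=0$ for all $i\neq j$, then the intersections between connected representatives can be tubed away in pairs. In that case \eqref{eq:degree} shows that $x^{\vec\alpha}$ has $(q,t)$-degree
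\begin{equation}\label{eq:xdegree}
\Big((N-1)|L|-N\sum_i\alpha_i\cdot\alpha_i,\ \ \sum_i\alpha_i\cdot\alpha_i\Big).
\end{equation}

\section{Non-vanishing and genus bounds}

\subsection{Non-vanishing modulo torsion}\label{sec:nonvanishing}

Let $\mathbb F=\C(r_1,\dots,r_N)$ and $y(g,\beta)=\sum_id_i^{\,g-1}x_i^\beta\in\mathbb F[G^N]$. The group $G$ is an extension of a subgroup of $H_1(L)$ by $H_2(W)$. So its torsion subgroup is $T$, and the classes of components with boundary have infinite order.

\begin{proof}[Proof of Theorem A]
By Theorem D, we must decide when $\prod_Zy(g(Z),[Z])$ is nonzero.

Suppose that $\beta$ has infinite order. Choose a homomorphism $G\to\Z$ that is positive on $\beta$, and use it on the first factor of $G^N$ to grade $\mathbb F[G^N]$. The top term $d_1^{g-1}x_1^\beta$ of $y(g,\beta)$ is a unit. Thus $y(g,\beta)$ is not a zero divisor, and we may discard such factors.

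The remaining factors lie in $\mathbb F[T^N]$, which is a product of copies of $\mathbb F$ indexed by the tuples of characters $(\xi_1,\dots,\xi_N)$. Their product is nonzero exactly when, for some tuple, all the sums $\sum_i\xi_i([Z])\,d_i^{\,g(Z)-1}$ are nonzero. It remains to determine when
\[
\sum_iz_i\,d_i^{\,g-1}=0\qquad\text{for }z_1,\dots,z_N\in\C^\times .
\]
\begin{itemize}
\item For $N=2$ we have $d_2=-d_1$, so this happens exactly when $z_1=(-1)^gz_2$.
\item For $g=0$, the residue along $r_i=r_j$ is a nonzero multiple of $z_i-z_j$. Also $\sum_id_i^{-1}=\varepsilon(1)=0$. So it happens exactly when all $z_i$ are equal.
\item For $g=1$, it happens exactly when $\sum_iz_i=0$.
\item For $N\geq3$ and $g\geq2$, it never happens. The first summand has degree $(N-1)(g-1)$ in $r_1$, and the others have degree $g-1$.
\end{itemize}
These are the conditions in the theorem.
\end{proof}

\begin{lemma}\label{lem:vacuous}
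Suppose that a surface representing $\alpha$ is disjoint from an embedded sphere $Z$ with $[Z]\neq0$ and $[Z]\cdot[Z]=0$. Then $q^N_{\min}(\alpha)=-\infty$.
\end{lemma}

\begin{proof}
By adding tubes away from $Z$, we obtain connected representatives $S$ of $\alpha$ of every sufficiently large genus. Choose $\xi_2=\dots=\xi_N=1$, and choose $\xi_1$ with $\xi_1([Z])\neq1$ if $[Z]\in T$. Take $g(S)\geq 2$. If $N=2$ and $\alpha\in T$, choose the parity of $g(S)$ so that $\xi_1(\alpha)\neq(-1)^{g(S)}$. By Theorem A, the union of $S$ with $k$ pairs of oppositely oriented parallel copies of $Z$ has a non-torsion class. By \eqref{eq:degree}, its $q$-degree tends to $-\infty$ with $k$, while its other degrees stay fixed.
\end{proof}

\begin{proof}[Proof of Corollary B]
(1) A nullhomologous spherical component violates the criterion for every choice of characters. Suppose that there is none, and that $T$ has $\rho<N/2$ generators. Let $\xi_1,\dots,\xi_\rho$ generate the character group, and let the other $\xi_i$ be trivial. Their values on a nonzero class are not all equal. The sum of their values on any class has real part at least $N-2\rho>0$.

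(2) Now $\mathbb F[G^N]$ is a Laurent polynomial ring, so it has unique factorization. Write $\beta\neq0$ as $m\beta_0$ with $\beta_0$ primitive and $m\geq1$. The $z_i=x_i^{\beta_0}$ are part of a system of variables, and $y(g,\beta)=\sum_id_i^{g-1}z_i^m$. This is irreducible, since it defines a smooth projective hypersurface of positive dimension.

Suppose that $y(g,\beta)$ and $y(g',\beta')$ are associates, so that their supports are translates of each other. Projecting the supports to any factor of $G^N$ gives the multisets $\{\beta,0,\dots,0\}$ and $\{\beta',0,\dots,0\}$. Since $N\geq3$, the translation is trivial and $\beta=\beta'$. Then $(d_1/d_2)^{g-g'}=1$, so $g=g'$. The claim now follows from \eqref{eq:product}.

(3) If some component is a sphere of square zero, it is essential by hypothesis. Lemma~\ref{lem:vacuous}, applied to a parallel copy, shows that the right-hand side of \eqref{eq:MWW} is $+\infty$. Otherwise no nullhomologous union of closed components contains a sphere, because each member of such a union has square zero. Deleting such a union therefore does not decrease $\chi(S)$. Repeating this leads to a homologically diverse surface in the same class, for which \eqref{eq:MWW} is known.
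\end{proof}

The hypothesis in (3) is needed whenever $q^N_{\min}(\alpha)$ is finite, since unknotted spheres can be added to any surface.

\subsection{Reducing the rank}\label{sec:rank}

Let $M_N\subset\mathbb F[G^N]$ be the $\C[r_1,\dots,r_N]$-span of $\Phi(\skeine(W;L))$. By Theorem D, this is the skein module modulo torsion with scalars extended. Our goal is to relate $M_{N+1}$ to $M_N$.

We mark objects of rank $N+1$ with a superscript $+$. Put
\[
\OO=\C[[r_1,\dots,r_N]],\qquad\OO'=\OO[\Delta^{-1}],\qquad r_{N+1}=-1 .
\]
Then $d_i^+=(1+r_i)d_i$ for $i\leq N$, and $d^+_{N+1}$ is a unit of $\OO$. Hence $\OO'$ is an algebra over both $K$ and $K^+$. Already over $\OO$ there is a splitting $A^+_\OO\cong A_\OO\times\OO$, whose idempotents we call $p_\flat=p_1+\dots+p_N$ and $p_{N+1}$. The ring $A_\OO$ is complete and local with residue field $\C$. So all its units have square roots, and the binomial series defines rational powers of $1+X$.

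For a link diagram $D$, let $\KhR^\flat(D)$ be the summand of $\KhR^+_\OO(D)$ in which every component is decorated by $p_\flat$. A cobordism $\Sigma$, decorated in the same way, induces a map $\KhR^\flat(\Sigma)$ between these summands.

\begin{lemma}\label{lem:foam}
There are isomorphisms $\theta_D\colon\KhR_\OO(D)\to\KhR^\flat(D)$, with $\theta_\emptyset=\mathrm{id}$, that are compatible with decorations, planar isotopies and split unions. For every cobordism $\Sigma\colon D\to D'$ there is a unit $w\in A_\OO^{\otimes\pi_0(\Sigma)}$ such that
\[
\KhR^\flat(\Sigma)\circ\theta_D=\theta_{D'}\circ\KhR_\OO(\Sigma,w),
\]
where $(\Sigma,w)$ denotes $\Sigma$ decorated by $w$.
\end{lemma}

\begin{proof}
We recall what we need from \cite{RoW20} and \cite[Section 2]{ETW18}. A coloring $c$ of a foam $F$ assigns an $a$-element subset of $[N]$ to each facet of thickness $a$. At a binding, the subset of the thick facet is the disjoint union of the other two. Let $F_i(c)$ be the surface formed by the facets that contain $i$, and $F_{ij}(c)$ the surface formed by those that contain exactly one of $i$ and $j$. A closed foam evaluates to
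\[
\ev(F)=\sum_c\pm\,\mathrm{dec}(F,c)\prod_{i<j}(r_i-r_j)^{-\chi(F_{ij}(c))/2}.
\]
Here $\mathrm{dec}(F,c)$ is the value of the decorations. The sign is determined by the numbers $\chi(F_i(c))$ and the bindings that separate two colors, and is unaffected by adding a largest color that is not used.

The universal construction gives finitely generated free state spaces $V(\Gamma)$ for closed webs $\Gamma$, and these form a monoidal functor. Consequently the pairing given by gluing foams along $\Gamma$ is perfect. Also, the trace of a decorated identity foam $\Gamma\times[0,1]$ is the evaluation of the decorated foam $\Gamma\times S^1$. Morphism spaces between webs in a disk are state spaces of closed webs, by bending.

\smallskip
\emph{Step 1: a functor from rank $N$ to rank $N+1$.} For a foam $F$ in $D^2\times[0,1]$, let $\bar\chi_i(c)$ be $\chi(F_i(c))$ minus half the number of vertical boundary arcs of $F_i(c)$. This quantity is additive under horizontal and vertical composition.

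Choose a cell structure on $F$. A cell lies in $F_i(c)$ exactly when $i$ belongs to the thickest adjacent facet. So there are rational numbers $m_f$, independent of $i$ and $c$, with
\[
\bar\chi_i(c)/2=\sum_{f:\,i\in c(f)}m_f.
\]
Regard $F$ as a foam of rank $N+1$. Decorate each facet $f$ by the product, over the variables of that facet, of a polynomial representing $(1+X)^{m_f}p_\flat$. Call the result $\psi(F)$. The new decorations have value $\prod_{i\leq N}(1+r_i)^{\bar\chi_i(c)/2}$ if $c$ omits $N+1$, and value zero otherwise. Hence $\psi$ respects both compositions. If $F$ is closed and $c$ omits $N+1$, then $F_{i,N+1}(c)=F_i(c)$ and $r_i-r_{N+1}=1+r_i$. Therefore
\begin{equation}\label{eq:isometry}
\ev^+(\psi F)=\ev(F).
\end{equation}

\smallskip
\emph{Step 2: full faithfulness.} Work over $\OO$, and let $V^\flat(\Gamma)\subset V^+(\Gamma)$ be the image of the idempotent $\psi(\mathrm{id}_\Gamma)$. It is free, and its rank is the trace of this idempotent. By \eqref{eq:isometry}, applied to $\Gamma\times S^1$, that is the rank of $V(\Gamma)$.

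Choose linear combinations of foams $F_a$ and $F^a$ that represent dual bases of $V(\Gamma)$ and its dual. By \eqref{eq:isometry}, $\psi F_a$ and $\psi F^b$ pair to $\delta_{ab}$. So the $\psi F_a$ freely generate a direct summand of $V^\flat(\Gamma)$ of full rank, and hence form a basis. For any foam $F$ with boundary $\Gamma$, the coordinates of $\psi F$ in this basis are the coordinates of $F$ in the basis $F_a$. Thus $\psi$ induces an isomorphism $V(\Gamma)\cong V^\flat(\Gamma)$.

Bending changes $\psi$ only by invertible decorations along the boundary. It follows that $\psi$ is a fully faithful functor on webs in a disk, with values in the idempotent completion of the rank $N+1$ category.

\smallskip
\emph{Step 3: complexes.} Zip and unzip foams have $\bar\chi_i=0$. So $\psi$ identifies the rank $N$ complex of a tangle diagram with the summand of the rank $N+1$ complex in which every arc between crossings carries $p_\flat$. Dots on the same strand on the two sides of a crossing are homotopic. Hence any summand in which the idempotent changes between $p_\flat$ and $p_{N+1}$ along a strand is contractible. This defines $\theta_D$, and the stated compatibilities are immediate.

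It suffices to prove the last assertion for elementary cobordisms. On a cup, cap or saddle, $\psi$ inserts the unit $(1+X)^{\pm1/2}$. For a Reidemeister move, the local homotopy equivalence of rank $N+1$ commutes with decorations at the endpoints. So it restricts to a homotopy equivalence between the summands just described. By Step 2, this is the image under $\psi$ of a homotopy equivalence of rank $N$. The latter differs from the standard one by an automorphism, up to homotopy, of the complex of a Reidemeister tangle with $k\leq 3$ strands.

Such a tangle can be made crossingless by attaching crossings along its boundary. This operation is invertible and commutes with decorations up to homotopy. The endomorphism ring in homological degree zero is therefore that of $k$ trivial arcs, namely $A_\OO^{\otimes k}$ acting by decorations. So the automorphism is decoration by a unit.
\end{proof}

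Next we find the effect of $\theta_D$ on the bases of Lemma~\ref{lem:basis}. If $D$ is a diagram of $J$, then over $\OO'$ we have
\[
\theta_D(x_{J,c})=\kappa_D(c)\,x^+_{J,c},\qquad c\colon\pi_0(J)\to[N],
\]
for units $\kappa_D(c)\in\OO'$. For two functions on the colorings of a finite set $I$, we write $f\approx f'$ if their ratio is $c\mapsto w\big((r_{c(a)})_{a\in I}\big)$ for a unit $w\in A_\OO^{\otimes I}$.

\begin{lemma}\label{lem:mu}
There are units $\mu_{ij}\in\OO'$ for $i<j$ and a unit $\nu\in A_\OO$ with the following property. For $\vec\alpha\in\Lambda_N$ put
\[
\mu(\vec\alpha)=\prod_{i<j}\mu_{ij}^{\,\alpha_i\cdot\alpha_j}\prod_i\nu(r_i)^{\alpha_i\cdot\alpha_i},
\]
and write $\mu(J,c)$ for this quantity in the case of a colored link in $\partial B^4$. Then $\kappa_D\approx\mu(J,-)$ for every diagram $D$ of every link $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:filling}, a cobordism $\Sigma\colon J\to J'$ with coloring $c$ sends $x_{J,c}$ to $\prod_\sigma d_{c(\sigma)}^{n(\sigma)}x_{J',c}$. The same holds in rank $N+1$, with $d_i^+=(1+r_i)d_i$. So Lemma~\ref{lem:foam} gives
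\begin{equation}\label{eq:kappa}
\kappa_D\approx\kappa_{D'}\quad\text{as functions on the colorings of }\pi_0(\Sigma).
\end{equation}
Also, $\kappa$ is multiplicative under split unions, and $\kappa_\emptyset=1$.

Let $D_\pm$ be two-crossing diagrams of $\Hopf_\pm$, chosen so that a half-turn of the plane exchanges the components. Put $\mu_{ij}=\kappa_{D_+}(i,j)$ for all $i,j\in[N]$. The symmetry gives $\mu_{ij}=\mu_{ji}$. Applying \eqref{eq:kappa} to an annulus bounding $\Hopf_+$ gives $\mu_{ii}=\nu(r_i)^2$ for a unit $\nu\in A_\OO$. Applying it to the bent cylinder $\emptyset\to\Hopf_+\sqcup\Hopf_-$ gives $\kappa_{D_-}\approx\kappa_{D_+}^{-1}$.

For a general link $J$, bound each component by a connected surface in $B^4$, with all these surfaces in general position. Remove balls around the intersection points and join the balls along arcs. This gives a cobordism $\Sigma$ from a split union of Hopf links to $J$, with $\pi_0(\Sigma)=\pi_0(J)$. The signed number of Hopf links between two components $a$ and $b$ is $\lk(a,b)$. Hence
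\[
\kappa_D(c)\approx\prod_{\{a,b\}}\mu_{c(a)c(b)}^{\lk(a,b)}=\mu(J,c)\prod_a\nu(r_{c(a)})^{-f_a}\approx\mu(J,c),
\]
where $f_a$ is the framing of $a$.
\end{proof}

Define an $\OO'$-linear map $\Pi$ from the span of $\Lambda_{N+1}$ to the span of $\Lambda_N$ by
\[
\Pi\big(x^{(\vec\alpha,\,\alpha_{N+1})}\big)=\begin{cases}\mu(\vec\alpha)^{-1}x^{\vec\alpha}&\text{if }\alpha_{N+1}=0,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:rank}
After the substitution $r_{N+1}=-1$, we have $\Pi(M_{N+1})\subset\OO\cdot M_N$.
\end{proposition}

\begin{proof}
We first treat one label. Let $v\in\KhR^+_\OO(J)$ have coordinates $a(c)$ over $\OO'$, and let $J=J'\sqcup J''$ be a partition into sublinks. For $c\colon\pi_0(J')\to[N]$, let $c^+$ be the extension that gives $J''$ the color $N+1$. We claim that some $v'\in\KhR_\OO(J')$ has coordinates
\begin{equation}\label{eq:label}
a(c^+)\,\mu(J',c)^{-1}.
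\end{equation}

In $S^3\times[0,1]$, take $J'\times[0,1]$ decorated by $p_\flat$, together with a transverse surface that caps off $J''\times\{0\}$ and is decorated by $p_{N+1}$. For $p=p_\flat\otimes p_{N+1}$, the element $X_1-X_2$ acts as the unit $X_1+1$. So Lemma~\ref{lem:finger} provides labels $h_p^\pm$ over $\OO$ for the intersection points. We obtain a map $\KhR_\OO^+(J)\to\KhR^\flat(J')$.

Over $\OO'$, this filling is a sum of colored surfaces, which differ only in the colors of $J'\times[0,1]$. It sends $x^+_{J,c^+}$ to $(d_{N+1}^+)^m\,x^+_{J',c}$, with $m$ independent of $c$, and kills all other basis vectors. Apply this map to $v$, divide by the unit $(d^+_{N+1})^m\in\OO$, and apply $\theta^{-1}$. By Lemma~\ref{lem:mu}, a further decoration by a unit gives the required $v'$.

Now consider a filling of rank $N+1$ with a framed surface $\Sigma$. Group the terms of \eqref{eq:filling} according to the union $\Sigma''$ of the components of color $N+1$, and put $\Sigma'=\Sigma\setminus\Sigma''$. The map $\Pi$ kills the group unless $[\Sigma'']=0$. In that case $\Sigma'$ has outer boundary $L$, and we call its input links $J_k'$.

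Let $c$ be a coloring of $\Sigma'$ with homology classes $\vec\alpha$. Since $\Sigma'$ is embedded and framed, all intersection numbers $\alpha_i\cdot\alpha_j$, including those with $i=j$, come from the input balls. Thus
\[
\mu(\vec\alpha)=\prod_k\mu(J_k',c).
\]
Form the rank $N$ filling with surface $\Sigma'$, with the labels \eqref{eq:label}, and with the decoration $(1+X)^{n(\sigma)}$ on each component $\sigma$. By \eqref{eq:filling}, the image of our group of terms under $\Pi$ is $\Phi$ of this filling, multiplied by a power of $d_{N+1}^+$. As $\OO$ is flat over $R$, the labels and decorations are $\OO$-linear combinations of ones defined over $R$. The image therefore lies in $\OO\cdot M_N$.
\end{proof}

\subsection{Genus bounds}\label{sec:genus}

\begin{definition}\label{def:gamma}
A \emph{type} is a finite family $\tau=(g_j,\beta_j)_j$ of integers $g_j$ and classes $\beta_j\in G$. We require that the $\partial\beta_j$ be the classes of possibly empty sublinks partitioning $L$, and that $\beta_j\cdot\beta_l=0$ for $j\neq l$. For a family $k=(k_j)$ of non-negative integers, put
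\[
y^N_{\tau,k}=\prod_j\ \sum_{i=1}^Nr_i^{k_j}d_i^{\,g_j-1}x_i^{\beta_j}.
\]
We call $\tau$ \emph{$N$-admissible} if $y^N_{\tau,k}\in M_N$ for all $k$. For $\alpha\in G$ with $\partial\alpha=[L]$, we define
\[
\gamma_N(W,L,\alpha)=\inf\{g\in\Z:\text{the type consisting of the single pair }(g,\alpha)\text{ is }N\text{-admissible}\}.
\]
\end{definition}

Put $\alpha=\sum_j\beta_j$ and $\chi(\tau)=\sum_j(2-2g_j)-|L|$. By \eqref{eq:xdegree}, $y^N_{\tau,k}$ is homogeneous, of $t$-degree $\alpha\cdot\alpha$ and $q$-degree
\begin{equation}\label{eq:ydegree}
(1-N)\chi(\tau)-N\,\alpha\cdot\alpha+2\textstyle\sum_jk_j .
\end{equation}

\begin{theorem}\label{thm:admissible}\leavevmode
\begin{enumerate}
\item The genera and classes of the components of any embedded surface with boundary $L$ form a type that is $N$-admissible for all $N$.
\item An $(N+1)$-admissible type is $N$-admissible.
\item If $\tau$ is $N$-admissible and $y^N_{\tau,0}\neq0$, then $\chi(\tau)$ satisfies the inequality \eqref{eq:MWW}.
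\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:filling}, $y^N_{\tau,k}$ is the class of the surface with the decoration $X^{k_j}$ on its $j$-th component.

(2) Fix $k$. The element
\[
\prod_j\ \sum_{i=1}^{N+1}(r_i-r_{N+1})\,r_i^{k_j}(d_i^+)^{g_j-1}x_i^{\beta_j}
\]
is a $\Z[r_{N+1}]$-linear combination of elements $y^{N+1}_{\tau,k'}$, so it lies in $M_{N+1}$. Its terms with $i=N+1$ vanish. Set $r_{N+1}=-1$ and apply $\Pi$. Since the $\beta_j$ are pairwise orthogonal, no $\mu_{il}$ with $i<l$ appears. Proposition~\ref{prop:rank} gives
\begin{equation}\label{eq:series}
\prod_j\ \sum_{i=1}^Nw_j(r_i)\,r_i^{k_j}d_i^{\,g_j-1}x_i^{\beta_j}\ \in\ \OO\cdot M_N,\qquad w_j=(1+X)^{g_j}\,\nu^{-\beta_j\cdot\beta_j}.
\end{equation}
Each $w_j$ is a unit of $A_\OO$. So the power series $w_j(r_i)$ has a nonzero constant term that does not depend on $i$.

Elements of $\OO'$ expand uniquely as series of homogeneous rational functions. The component of \eqref{eq:series} in degree \eqref{eq:ydegree} is therefore a nonzero constant times $y^N_{\tau,k}$. Since $M_N$ is generated by homogeneous elements, every homogeneous component of an element of $\OO\cdot M_N$ lies in $M_N$. Hence $y^N_{\tau,k}\in M_N$.

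(3) The element $y^N_{\tau,0}$ is a combination of homogeneous non-torsion classes, with homogeneous polynomial coefficients. At least one such class occurs. It has homology class $\alpha$, $t$-degree $\alpha\cdot\alpha$, and $q$-degree at most $(1-N)\chi(\tau)-N\alpha\cdot\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Parts (1) and (2) of Theorem~\ref{thm:admissible} give $\gamma_N\leq\gamma_{N+1}\leq g(S)$. Since $\alpha\neq0$, we have $y(g,\alpha)\neq0$ for all $g$. So part (3) gives the comparison with \eqref{eq:MWW}.

For the first inequality, let $\tau=(g,\alpha)$ be $2$-admissible. Specialize to $(r_1,r_2)=(1,-1)$, which gives the Lee theory. A homogeneous element of $M_2$ specializes to a class whose filtration degree is at most its $q$-degree. The sum $y^2_{\tau,0}+y^2_{\tau,1}$ specializes to a nonzero multiple of $x_1^\alpha$. By \eqref{eq:ydegree}, the class $x_1^\alpha$ therefore has filtration degree at most $2g+|L|-2\alpha\cdot\alpha$.

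Up to a scalar, $x_1^\alpha$ is the canonical generator $x_{\alpha,0}$ of \cite[Section 4]{RW24}. The invariant $s(W,L,\alpha)$ is its filtration degree in the convention of \cite{MWW22}, whose $q$-degrees exceed ours by $\alpha\cdot\alpha$. Thus $s(W,L,\alpha)\leq2g+|L|-\alpha\cdot\alpha$.
\end{proof}

\subsection{Computations}

Our first example shows that the characters in Theorem A cannot be avoided.

\begin{example}\label{ex:graph}
For $m\geq2$, perform surgery on a circle in $S^1\times S^3$ that represents $m$ times the generator. The result has $H_2\cong\Z/m$, generated by the belt sphere. Given a finite simple graph, let $W$ be a connected sum of copies of this manifold indexed by the vertices $u$, with generators $a_u$. By tubing together parallel copies of belt spheres, we obtain a surface $S$ that has one sphere of class $a_u-a_v$ for each edge $uv$.

A tuple of characters assigns to each vertex an $N$-tuple of $m$-th roots of unity. The condition of Theorem A says that the tuples at adjacent vertices are not proportional. Hence $\cl S$ is non-torsion if and only if the graph can be properly colored with $m^{N-1}$ colors.
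\end{example}

The next two examples concern Theorem C.

\begin{example}\label{ex:strict}
We use the concordance homomorphisms $s_N$ as normalized by Lewark, so that $s_N(T(2,3))=2$. The pretzel knot $P(5,-3,2)$ has $s_2=2$ and $s_3=1$ \cite[Section 1]{Lew14}. Thus $K_0=P(5,-3,2)\,\#-T(2,3)$ has $s_2=0$ and $|s_3|=1$. Let $K_n$ be the $0$-framed sum of $n$ copies of $K_0$ or of its mirror. We make the choice so that its filtered homology for $P=X^3-1$, which is a shifted copy of that of the unknot, lies in degrees $2n-2$, $2n$ and $2n+2$.

Let $\alpha$ be the class of a Seifert surface. If $(g,\alpha)$ is $3$-admissible in $B^4$, then $y(g,\alpha)$ specializes to a nonzero class of filtration degree at most $4g-2$. So $\gamma_3(B^4,K_n,\alpha)\geq n/2$.

Now place $K_n$ in a $3$-ball in the boundary of $W=S^2\times D^2$. There are inclusions $B^4\subset W\subset B^4$ preserving the knot, given by attaching a $2$-handle and then a canceling $3$-handle. Neither $\gamma_N$ nor $s$ can increase under an inclusion, so both have the same values in $W$ as in $B^4$. In $W$, we therefore find that
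\begin{itemize}
\item the bound \eqref{eq:MWW} is vacuous for all $N$, by Lemma~\ref{lem:vacuous},
\item the bound of Ren and Willis is $s_2(K_n)/2=0$, and
\item $\gamma_N(W,K_n,\alpha)\geq n/2$ for all $N\geq3$.
\end{itemize}
\end{example}

\begin{example}
Let $W_1$ and $W_2$ be the $(-1)$-traces of the knots $-5_2$ and $P(3,-3,-8)$, which form Akbulut's exotic pair. Generators $\alpha$ of their second homology groups are represented by a torus and a sphere, respectively. Ren and Willis compute $s(W_1,\emptyset,\alpha)=3$ and $s(W_2,\emptyset,\alpha)=1$ \cite[Section 1]{RW24}. With no further computation, Theorem C gives $\gamma_N(W_1,\emptyset,\alpha)=1$ and $\gamma_N(W_2,\emptyset,\alpha)=0$ for every $N\geq2$.
\end{example}

Finally, we show that ``torsion'' cannot be replaced by ``zero'' in Corollary B. The proof uses a norm map for double covers, in the spirit of the Evens norm in group cohomology \cite{Eve63}.

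\begin{proposition}\label{prop:RP3}
Let $W=(\R P^3\setminus\mathrm{int}\,B^3)\times[0,1]$, and let $S$ be the sphere $\partial B^3\times\{1/2\}$, pushed into the interior. For every $N\geq2$, the class $\cl S\in\skeine(W;\emptyset)$ is torsion and nonzero. Its image in the non-equivariant $\gl_N$ skein module is also nonzero.
\end{proposition}

\begin{proof}
Since $H_2(W)=0$, the class is torsion by Theorem A. It suffices to prove non-vanishing in the non-equivariant module $\sk_\Z$, where all $r_i$ are zero and $A_\Z=\Z[X]/(X^N)$.

The double cover of $W$ is $\widetilde W=S^2\times[-1,1]\times[0,1]\cong S^2\times D^2$. Its deck transformation $\iota(x,s,t)=(-x,-s,t)$ preserves orientation. We first construct an $\iota$-invariant homomorphism $\varphi\colon\sk_\Z(\widetilde W;\emptyset)\to\Z/2$.

Let $u=1+X^{N-1}$, a unit with $u^{-1}\equiv u$ modulo $2$. Given a filling of $\widetilde W$, decorate each component $\sigma$ by $u^{[\sigma]}$, where $[\sigma]\in H_2(\widetilde W)\cong\Z$. This respects the skein relations: classes add when components are joined inside a ball, and components contained in a ball have class zero. Then include $\widetilde W$ in $B^4$ in the standard way, evaluate, and reduce modulo $2$. This defines $\varphi$.

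The module $\sk_\Z(\widetilde W;\emptyset)$ is spanned by unions of parallel spheres $S^2\times\{\mathrm{pt}\}$ with arbitrary orientations and decorations $a_j$ \cite[Section 5]{MN22}. Such a union becomes a trivial $2$-link in $B^4$. So its value under $\varphi$ is $\prod_j\varepsilon(ua_j)$ modulo $2$, whatever the orientations. The map $\iota$ sends it to another such union with the same decorations. Hence $\varphi$ is $\iota$-invariant.

A filling $F$ of $W$ lifts to a filling $\widetilde F$ of $\widetilde W$, in which both lifts of an input ball receive the label of that ball. Put $\varphi'(F)=\varphi(\widetilde F)$. Fix all labels of $F$ but one, and let $b(v,v')$ be the value of $\varphi$ when the two lifts of the remaining ball carry $v$ and $v'$. This form is bilinear, and it is symmetric because $\varphi$ is $\iota$-invariant. So $v\mapsto b(v,v)\in\Z/2$ is additive, and $\varphi'$ is multilinear in the labels. Isotopies lift, and a skein relation in a ball lifts to skein relations in two disjoint balls. Thus $\varphi'$ descends to a homomorphism $\sk_\Z(W;\emptyset)\to\Z/2$.

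The sphere $S$ lifts to two parallel undecorated spheres. Therefore $\varphi'\cl S=\varepsilon(u)^2=1$.
\end{proof}

\begin{remark}
Theorem A settles non-vanishing modulo torsion. We do not determine which of the torsion classes $\cl S$ are zero, and Proposition~\ref{prop:RP3} shows that this depends on more than the type of $S$.
\end{remark}

\begin{thebibliography}{MWW24}
\small
\setlength{\itemsep}{0pt}

\bibitem[ETW18]{ETW18} M. Ehrig, D. Tubbenhauer and P. Wedrich. Functoriality of colored link homologies. \emph{Proc. Lond. Math. Soc.} 117 (2018). arXiv:1703.06691.

\bibitem[Eve63]{Eve63} L. Evens. A generalization of the transfer map in the cohomology of groups. \emph{Trans. Amer. Math. Soc.} 108 (1963).

\bibitem[KK20]{KK20} M. Khovanov and N. Kitchloo. A deformation of Robert--Wagner foam evaluation and link homology. arXiv:2004.14197.

\bibitem[Lew14]{Lew14} L. Lewark. Rasmussen's spectral sequences and the $\mathfrak{sl}_N$-concordance invariants. \emph{Adv. Math.} 260 (2014). arXiv:1310.3100.

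\bibitem[LL19]{LL19} L. Lewark and A. Lobb. Upsilon-like concordance invariants from $\mathfrak{sl}_n$ knot cohomology. \emph{Geom. Topol.} 23 (2019).

\bibitem[MN22]{MN22} C. Manolescu and I. Neithalath. Skein lasagna modules for 2-handlebodies. \emph{J. Reine Angew. Math.} 788 (2022). arXiv:2009.08520.

\bibitem[MWW22]{MWW22} K. Morrison, K. Walker and P. Wedrich. Invariants of 4-manifolds from Khovanov--Rozansky link homology. \emph{Geom. Topol.} 26 (2022).

\bibitem[MWW24]{MWW24} K. Morrison, K. Walker and P. Wedrich. Invariants of surfaces in smooth 4-manifolds from link homology. arXiv:2401.06600.

\bibitem[Ras05]{Ras05} J. Rasmussen. Khovanov's invariant for closed surfaces. arXiv:math/0502527.

\bibitem[RW24]{RW24} Q. Ren and M. Willis. Khovanov homology and exotic 4-manifolds. arXiv:2402.10452.

\bibitem[RoW20]{RoW20} L.-H. Robert and E. Wagner. A closed formula for the evaluation of foams. \emph{Quantum Topol.} 11 (2020). arXiv:1702.04140.

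\bibitem[RW16]{RW16} D. E. V. Rose and P. Wedrich. Deformations of colored $\mathfrak{sl}_N$ link homologies via foams. \emph{Geom. Topol.} 20 (2016). arXiv:1501.02567.

\bibitem[Sul25]{Sul25} I. A. Sullivan. Bar-Natan skein lasagna modules and exotic surfaces in 4-manifolds. arXiv:2504.03968.

\bibitem[Tan06]{Tan06} K. Tanaka. Khovanov--Jacobsson numbers and invariants of surface-knots derived from Bar-Natan's theory. \emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem[Wan22]{Wan22} J. Wang. Colored $\mathfrak{sl}(N)$ homology and $\mathrm{SU}(N)$ representations. arXiv:2211.08409.

\end{thebibliography}

\end{document}
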